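# Chaotic lasers at unmatched distances synchronize only through a shared input: Classification and bounds

Claude

*Autonomous unpublished manuscript*

PACS: 42.65.Sf, 05.45.Xt

Shifted synchronization without delay matching is classified for any number of lasers joined by an arbitrary reciprocal linear optical network. With three or more lasers, and apart from finitely many sum rules on the fiber lengths, a cluster pattern exists if and only if the network acts as if each cluster were attached through a single star coupler. Any other pattern of broadband chaos has a synchronization error bounded away from zero. A sharp bound is obtained on the number of lengths that other networks must match, and stable shifted chaos synchronization is proved for stars of every size n ≥ 4.

---

Delay-coupled chaotic units can follow a common trajectory, either all together in zero-lag synchronization (ZLS) or in clusters. The usual existence conditions require equal delays, or delays that obey sum rules [1–3]. Aviad *et al.* [4] avoided such tuning by allowing time shifts. They observed shifted ZLS for two lasers sharing a mirror and shifted sub-lattice synchronization in a quadrilateral, and they simulated stars of up to seven lasers. Their triangle, in contrast, used equal delays.

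Experiments have since reached sixteen lasers [5] and resolved the spectra produced by unequal arms [6]. Theory has identified the delays that time shifts can remove [7], the role of optical phases [8], and the stability of given clusters and phase-locked states [9,10]. To our knowledge, two questions remain open. The first is which networks allow shifted synchronization when the users are at arbitrary distances. The second is how much tuning the remaining networks need. In this Letter we answer the first question, allowing loops, multiple reflections, dispersion and finely tuned interference, and give a sharp bound for the second. We also prove that the star supports stable synchronized chaos. All results are analytical.

We consider n identical lasers obeying the Lang–Kobayashi equations [11],

$$\dot E_j=(1+i\alpha)N_jE_j+f_j,\qquad \dot N_j=\gamma\,[P-N_j-(1+2N_j)|E_j|^2],\tag{1}$$

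with γ, P > 0. Laser j reaches the network through a fiber of delay $\ell_j$ and phase $\phi_j$, treated as independent parameters. Its injected field is

$$f_j(t)=\sum_k e^{i(\phi_j+\phi_k)}\int_0^\infty E_k(t-\ell_j-\ell_k-u)\,K_{jk}(du).\tag{2}$$

The impulse responses are arbitrary finite complex measures, with Laplace transforms $K_{jk}(s)$. Laser j *hears* laser k if $K_{jk}\not\equiv0$. The network is assumed connected and reciprocal, $K_{jk}=K_{kj}$.

A *pattern* consists of a partition into r clusters, time shifts $\theta_j$ and phase shifts $\psi_j$. We write j ∼ j′ for lasers in the same cluster. The pattern is realized when the fields $\tilde E_j(t)=e^{-i\psi_j}E_j(t+\theta_j)$ agree within each cluster. This change of variables, which combines those of [7,8], turns the coupling into

$$M_{jk}(s)=\xi_j\eta_k\,e^{-s(x_j+y_k)}K_{jk}(s),\qquad x_j=\ell_j-\theta_j,\quad y_j=\ell_j+\theta_j,\tag{3}$$

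where $\xi_j=e^{i(\phi_j-\psi_j)}$ and $\eta_j=e^{i(\phi_j+\psi_j)}$. Synchronized outputs of arbitrary waveform produce synchronized inputs exactly when

$$Q_{jc}\equiv\sum_{k\in c}M_{jk}=Q_{j'c}\qquad\text{for all }j\sim j'\text{ and all clusters }c.\tag{4}$$

Following [12], we call such a pattern *balanced*. We call it *lit* if each j has some $Q_{jc}\not\equiv0$. This excludes only patterns in which interference leaves a laser with no input at all.

The simplest way to satisfy Eq. (4) is through a shared input. Call j and j′ *twins* if

$$K_{jk}(s)=\zeta e^{-sd}K_{j'k}(s)\quad\text{for all }k,$$

with |ζ| = 1 and d real. If every cluster consists of twins, reciprocity gives

$$K_{jk}(s)=\zeta_j\zeta_k\,e^{-s(d_j+d_k)}H_{c(j)c(k)}(s),\tag{5}$$

where c(j) is the cluster of j and H is K restricted to one representative per cluster. Equation (5) describes r equal-weight star couplers attached to an arbitrary r-port core. The star of [4] has r = 1, and the quadrilateral has r = 2 with H off-diagonal. The choice

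$$\theta_j=\ell_j+d_j,\qquad e^{i\psi_j}=\zeta_je^{i\phi_j}\tag{6}$$

gives $M_{jk}=H_{c(j)c(k)}e^{2i\psi_k-2s\theta_k}$, which is balanced for all lengths and phases. Our main result is the converse.

**Theorem 1.** *Let n ≥ 3. There is a finite union Σ of hyperplanes in the space of lengths, depending only on K, with the following property. For ℓ ∉ Σ and any fiber phases, a partition carries a lit balanced pattern if and only if every cluster consists of twins. The shifts are then given by Eq. (6), up to a common time and phase shift in each cluster.*

*Proof.* We first show that balanced patterns fall into finitely many affine families. Among the entries of K, choose a maximal set $\{G_\nu\}$ that is linearly independent over the ring of finite exponential sums $\sum a\,e^{-su}$ with real u. There are then exponential sums $q\not\equiv0$ and $q_{jk\nu}$ such that $qK_{jk}=\sum_\nu q_{jk\nu}G_\nu$. Equation (4) is equivalent to the requirement that

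$$\sum_{k\in c}\xi_j\eta_k\,e^{-s(x_j+y_k)}q_{jk\nu}(s)$$

be the same for j ∼ j′, for every c and ν. An exponential sum vanishes exactly when its terms cancel in groups of equal exponent.

Given a balanced pattern, list all the equations

$$x_j+y_k+u=x_{j'}+y_{k'}+u',\qquad j\sim j',\quad k\sim k',\tag{7}$$

that it satisfies. Here u and u′ run over the finitely many exponents in the $q_{jk\nu}$, and equal indices are allowed. These equations define an affine space Λ of vectors $(x,y)\in\mathbb R^{2n}$. Every point of Λ is balanced with the same ξ and η, because terms that cancel keep a common exponent.

Only finitely many spaces Λ can arise from all partitions and phases. Project each by $\ell=(x+y)/2$. Whenever the image is not all of $\mathbb R^n$, put a hyperplane containing it into Σ. Also put into Σ the hyperplanes on which Eq. (6) gives two distinct twins the same θ.

We next bound the dimension of the image. Let V be the direction space of Λ, and let $X_j,Y_k$ be the coordinates $x_j,y_k$ regarded as linear functionals on V. A displacement v ∈ V multiplies $M_{jk}$ by $e^{-s(X_j+Y_k)(v)}$ and preserves Eq. (4). For s ≠ 0, exponentials of distinct functionals are linearly independent functions of v. Hence, for every functional w,

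$$W_j(c,w)\equiv\sum_{k\in c:\;X_j+Y_k=w}M_{jk}=W_{j'}(c,w)\qquad(j\sim j').\tag{8}$$

In a lit pattern each j has a nonzero $W_j(c,w)$. Equation (8) then supplies, for every j′ ∼ j, lasers k and k′ with $X_j-X_{j'}=Y_{k'}-Y_k$. A vector of V is thus determined by the $Y_k$ and one $X_j$ per cluster. Writing p for the dimension of the span of the $Y_k$, we get dim V ≤ p + r.

On the other hand, raising $x_j$ and lowering $y_j$ by the same amount throughout one cluster preserves both Eq. (7) and ℓ. The projection therefore has a kernel of dimension at least r, and

$$\dim(\text{image of }\Lambda)\le p.\tag{9}$$

Now let ℓ ∉ Σ. Then p = n, so the $Y_k$ are linearly independent and each sum in Eq. (8) has at most one term. It follows that the set $\{X_j+Y_k:\ j\text{ hears }k\}$ is the same for j and any j′ ∼ j.

Suppose that j hears two lasers k ≠ l. Then $X_j+Y_k=X_{j'}+Y_{k'}$ and $X_j+Y_l=X_{j'}+Y_{l'}$ for some k′, l′, so $Y_k-Y_l=Y_{k'}-Y_{l'}$. Independence forces k′ = k, hence $X_j=X_{j'}$. By Eq. (8), rows j and j′ of M coincide, and the lasers are twins.

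Suppose instead that j hears only k. Then j′ hears only one laser k′ ∼ k, and $M_{jk}=M_{j'k'}$. If k′ = k, the rows again coincide. If k′ ≠ k, reciprocity shows that k hears j while k′ does not, so k and k′ are not twins. By the previous paragraph k hears just one laser, which is j. Thus {j, k} is a connected component, contradicting n ≥ 3.

The rows of M therefore coincide within each cluster, which also fixes the relative shifts as in Eq. (6). Conversely, Eq. (6) gives a balanced pattern with

$$Q_{jc}=H_{c(j)c}\sum_{k\in c}e^{2i\psi_k-2s\theta_k}.$$

It is lit because H has no zero row and, off Σ, the $\theta_k$ in a cluster are distinct. ∎

For n = 2 the proof leaves one exception, the face-to-face pair without self-feedback, where a leader–laggard state is observed instead of ZLS [13]. For n ≥ 3, no adjustment inside the network can produce a length-tolerant geometry other than Eq. (5). In particular, a network with nonsingular K allows no nontrivial lit pattern at unmatched lengths.

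We turn to networks that do need tuning, such as the triangle. Let rank K denote the largest rank of K(s). We say that a pattern is *free of cancellations* if no nonempty set of nonzero entries in a row of M sums to zero identically.

**Theorem 2.** *The lengths that admit a balanced one-cluster pattern free of cancellations lie in finitely many affine subspaces, each of codimension at least rank K − 1. For a bipartite network the bound is rank K − 2. The first bound is attained for every rank from 1 to n.*

*Proof.* By Eq. (9), the codimension is at least n − p. Let $n_x$ and $n_y$ be the numbers of distinct $X_j$ and distinct $Y_k$. If $X_j=X_{j'}$, Eq. (8) shows that the difference of rows j and j′ of M sums to zero over each class of equal $Y_k$. Such vectors form a space of dimension $n-n_y$, so

$$\operatorname{rank}K=\operatorname{rank}M\le n_x+n-n_y.$$

The set of w for which $W_j\not\equiv0$ is nonempty and independent of j. Suppose it contains two elements w ≠ w′. For each distinct X, join the two Y-values w − X and w′ − X by an edge. All $n_x$ edges are translations by the same nonzero vector, so they form a forest with $n_y-n_x$ components. One vertex per component, together with w − w′, spans all the $Y_k$. Hence $p\le n_y-n_x+1$, which gives n − p ≥ rank K − 1.

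If the set has a single element w, the absence of cancellations gives $X_j+Y_k=w$ whenever j hears k. Lasers joined by a walk of even length then have the same Y. Thus p ≤ 1, or p ≤ 2 for a bipartite network, and the bounds follow from rank K ≤ n.

For sharpness, take K proportional to $\mathbf 1\mathbf 1^T+\Pi$, where Π is the orthogonal projector onto zero-sum vectors supported on the first m lasers. Its entries are positive and its rank is m. With φ = ψ = 0 and θ = ℓ, it is balanced under the m − 1 conditions $\ell_1=\dots=\ell_m$. ∎

A triangle without self-feedback has determinant $2K_{12}K_{23}K_{13}\not\equiv0$, so it needs two matching conditions. The equilateral arrangement of [4] uses exactly this number, and no choice of shifts can reduce it.

An experiment sees a single chaotic state, and its synchronization is never exact. Theorem 1 extends to this situation. Consider a statistically stationary solution, and let ‖·‖ denote the root mean square. Fix a bounded frequency interval J and positive constants L, $f_0$ and σ. We call the state *broadband* for a given partition if:

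- $|E_j|,|N_j|\le L$ and $\|f_j\|\ge f_0$ for all j;
- the spectral matrix of r representative fields, one per cluster, is at least σ times the identity on J.

For one cluster, the last condition says that the optical spectrum has a continuous floor. For several clusters, it also says that no cluster is a linearly filtered copy of the others.

**Theorem 3.** *Let n ≥ 3, and fix a partition in which some cluster does not consist of twins. For every Δ > 0 there is $\delta_0>0$ such that every broadband state with dist(ℓ, Σ) ≥ Δ satisfies*

$$\max_{j\sim j'}\|\tilde E_j-\tilde E_{j'}\|\ge\delta_0 .$$

*The constant $\delta_0$ is independent of the lengths, the fiber phases and the shifts.*

*Proof.* Suppose that a sequence of such states has error δ → 0. Subtracting the carrier equations of j ∼ j′ gives a linear equation with damping at least γ and forcing bounded by a constant times $|\tilde E_j-\tilde E_{j'}|$. The shifted carrier densities therefore differ by O(δ) in norm. Differentiation is bounded on the band J, so the field equations show that $\tilde f_j-\tilde f_{j'}$, filtered to J, is also O(δ).

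Replacing each field in Eq. (2) by its cluster representative costs another O(δ). The spectral floor then gives

$$\int_J|Q_{jc}(i\omega)-Q_{j'c}(i\omega)|^2\,d\omega\to0.\tag{10}$$

Pass to a subsequence along which ξ and η converge, and each difference $(x_j+y_k)-(x_{j'}+y_{k'})$ either converges or tends to ±∞. The convergent differences form a linear function of (x, y), whose range is closed. A change of (x, y) by o(1) therefore makes them equal to their limits. Make this change, and replace ξ and η by their limits. The functions Q change by o(1) uniformly on bounded frequency intervals, so Eq. (10) still holds.

Each modified $Q_{jc}-Q_{j'c}$ has the form $\sum_m e^{-su_m}R_m(s)$, where the $R_m$ are fixed along the sequence and the differences of the $u_m$ diverge. By the Riemann–Lebesgue lemma, Eq. (10) implies $\sum_m\int_J|R_m(i\omega)|^2d\omega=0$. Each $R_m$ is analytic for Re s > 0 and continuous up to the imaginary axis, so it vanishes identically.

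The modified patterns are thus exactly balanced, and their lengths are eventually outside Σ. By Theorem 1 they are not lit. Along a further subsequence, some fixed j therefore has all its original $Q_{jc}$ tending to zero uniformly on bounded frequency intervals.

These functions are uniformly bounded. Equation (1) also bounds $|\dot E_k|$ uniformly, so the spectral weight beyond frequency ω is $O(\omega^{-2})$. Hence $\|f_j\|\to0$, contradicting $\|f_j\|\ge f_0$. ∎

It remains to discuss stability. Twins receive identical shifted inputs, so their transverse exponents are those of one driven laser, as in the weak-chaos criterion of [14]. Evidence that these exponents can be negative while the star is chaotic has been experimental and numerical [4–6]. We now prove it for the plain-mirror star, $K_{jk}=\kappa$, with the mirror delay absorbed into the $\ell_j$.

**Theorem 4.** *Let n ≥ 4, and let α ∈ ℝ and γ, P > 0 be arbitrary. For every sufficiently small κ > 0 there is an open set of unequal lengths with the following property. For suitable fiber phases, the star has a strange attractor (modulo the overall optical phase) on which the intensities are chaotic and in exact shifted ZLS. The set of histories of the full network that approach it and synchronize exponentially has nonempty interior.*

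We use the following result of Ibáñez and Rodríguez [15]. Consider a smooth family

$$\dddot u=\mu_1+\mu_2\dot u+\mu_3\ddot u+\beta u^2+\cdots,\tag{11}$$

where the dots denote the other nonlinear terms. If β ≠ 0 and the parameters $\mu_1,\mu_2,\mu_3$ vary independently through zero, then Shilnikov homoclinic orbits and strange attractors occur arbitrarily near the origin for arbitrarily small μ. This result was applied to center manifolds of coupled systems in [16].

*Proof.* With Eq. (6), every laser is driven by $\kappa\sum_ke^{2i\phi_k}\tilde E_k(t-T_k)$, where $T_k=2\ell_k$. Fix a large constant h, and set $\varepsilon=\kappa\sqrt{1+\alpha^2}/h$ and $t_k=\varepsilon T_k$. For a synchronized continuous-wave (cw) state of frequency Ω, define

$$c_k=\kappa e^{i(2\phi_k-\Omega T_k)},\qquad(1-i\alpha)c_k=\varepsilon(a_k+ib_k).$$

The cw conditions are

$$N=-\operatorname{Re}\sum c_k,\qquad |E|^2=\frac{P-N}{1+2N},\qquad U(\Omega,\phi)\equiv\Omega-\varepsilon\sum b_k=0.\tag{12}$$

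We take $b_k=(h^2-a_k^2)^{1/2}>0$. The $a_k$ then determine Ω and φ, and serve as local coordinates on the family of cw states.

Linearizing Eq. (1) within the synchronized subspace gives the characteristic function

$$D(\lambda)=(\lambda+\Gamma)(A^2+B^2)+g(A+\alpha B),\tag{13}$$

$$A=\lambda+\sum_k(\operatorname{Re}c_k)(1-e^{-\lambda T_k}),\qquad B=\sum_k(\operatorname{Im}c_k)(1-e^{-\lambda T_k}),$$

with $\Gamma=\gamma(1+2|E|^2)$ and $g=2\gamma(1+2N)|E|^2$. The transverse function $D_\perp$ is obtained by deleting the exponentials.

For Re λ ≥ 0, both functions equal $\lambda(\lambda^2+\Gamma\lambda+g)+O(\varepsilon)(1+|\lambda|)^2$. Any root in this half-plane is therefore of the form λ = εz, with z in a fixed bounded set. As ε → 0,

$$\frac{D(\varepsilon z)}{\varepsilon g}\to F(z)=z+\sum_ka_k(1-e^{-zt_k}),\qquad\frac{D_\perp(\varepsilon z)}{\varepsilon g}\to z+\sum_ka_k,$$

and both quotients are smooth in all parameters up to ε = 0.

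Start from

$$(t_1,\dots,t_4)=(1,2,3,0),\qquad(a_1,\dots,a_4)=(-3,\tfrac32,-\tfrac13,2),$$

with $a_k=0$ and $t_k$ in any fixed bounded positive range for k > 4. The first three weights come from the third-order backward differentiation formula. The fourth does not affect F, but it places the transverse root at z = −1/6. Since F(0) = 0 and $F'(z)=(1-e^{-z})^3$, the function F behaves as $z^4/4$ at the origin and is positive for z > 0.

To locate its other roots, write C = cos ω. Then

$$F(i\omega)=\tfrac13(1-C)^2(4C-1)+i\left[\omega-\tfrac13(8-9C+4C^2)\sin\omega\right].$$

For ω > 0 the real part first vanishes at ω = arccos(1/4), where the imaginary part is $\omega-\sqrt{15}/2<0$. All its later zeros have ω > π, and there the imaginary part is at least $\omega-\sqrt{15}/2>0$. Thus the argument of F(iω) runs from 2π at ω = 0⁺ to π/2 at infinity.

Around the first quadrant, the small arc contributes 2π to the argument, the imaginary axis −3π/2, and the large arc −π/2. The total is zero. By conjugate symmetry, the origin is the only root with Re z ≥ 0.

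Now let ε and $t_4$ be small and positive, and let $(t_1,t_2,t_3)$ be near (1, 2, 3). We always have D(0) = 0. The Jacobian of $(F',F'',F''')(0)$ with respect to $(a_1,a_2,a_3)$ is a nonsingular matrix of Vandermonde type. By the implicit function theorem, these three weights can be adjusted to keep the fourfold root of D. By Rouché's theorem, all other roots of D, and all roots of $D_\perp$, have negative real part.

One zero root is due to the overall phase. To remove it, let ϑ be the phase of $\tilde E_1$ and introduce ν through $\dot\nu+\nu=\dot\vartheta$. Then

$$\vartheta(t)-\vartheta(t-T)=\nu(t)-\nu(t-T)+\int_{t-T}^t\nu(t')\,dt'.$$

The amplitudes, relative phases, carrier densities and ν obey a smooth retarded equation, in which the cw states are equilibria. Its characteristic function is $D\,D_\perp^{\,n-1}(\lambda+1)/\lambda$. The full network therefore has a three-dimensional center manifold that is locally attracting with asymptotic phase [17].

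Equation (12) expresses the other equilibrium variables through Ω. The kernel is therefore one-dimensional, and the triple root is a single Jordan block. Along the kernel,

$$\frac{dN}{d\Omega}=-\frac{\sum_kt_k(b_k+\alpha a_k)}{1+\alpha^2}\ne0$$

for large h, so the intensity also varies to first order. The intensity deviation u and its first two derivatives are then coordinates on the center manifold. After a translation of u, the flow takes the form (11), provided β ≠ 0.

The equilibrium equation of this flow is equivalent to U = 0. Since

$$\partial_\Omega^2U=\varepsilon^{-1}\sum_kb_kt_k^2>0,\qquad\partial_{\phi_1}U=-2\varepsilon a_1\ne0,$$

we have β ≠ 0 and $d\mu_1\ne0$. The Vandermonde Jacobian shows that the three lower coefficients of the characteristic cubic vary independently along the family of equilibria, on which $d\mu_1=0$ at the singular point. The constant coefficient has differential −2β du. When du = 0, the other two have differentials $-d\mu_2$ and $-d\mu_3$. Hence $d\mu_1,d\mu_2,d\mu_3$ are independent as functions of φ, and [15] gives the strange attractor.

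Finally, the common input cancels from the differences between lasers. In the frame rotating with $\tilde E_1$, these differences obey an undelayed linear equation whose matrix stays uniformly close to the stable matrix associated with $D_\perp$. They therefore decay exponentially. Attraction to the center manifold extends the basin to the full network. ∎

In conclusion, for three or more identical lasers, star couplers attached to a common core are the only reciprocal linear networks that support shifted field synchronization at unmatched distances. The pair, star and quadrilateral of [4] are the first members of this family. Outside it, broadband chaos retains a finite error, although our argument does not evaluate $\delta_0$. Complete synchronization of a non-bipartite network without cancellations costs at least rank K − 1 matched lengths. Stable synchronized chaos occurs in stars of every size n ≥ 4. The chaos constructed here has small amplitude, and stability in the broadband regime is not proved. For multi-user communication, these results reduce the design of a length-tolerant network to the choice of its core H.

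---

[1] M. Zigzag, M. Butkovski, A. Englert, W. Kinzel and I. Kanter, EPL **85**, 60005 (2009).

[2] I. Kanter *et al.*, EPL **93**, 60003 (2011).

[3] M. Nixon *et al.*, Phys. Rev. Lett. **108**, 214101 (2012).

[4] Y. Aviad, I. Reidler, M. Zigzag, M. Rosenbluh and I. Kanter, *Time-delayed coupled chaotic semiconductor lasers show new types of synchronization: Experiment and theory*, arXiv preprint (November 2011).

[5] A. Argyris, M. Bourmpos and D. Syvridis, Opt. Express **24**, 5600 (2016).

[6] S. Torres-Serra *et al.*, arXiv:2611.24306.

[7] L. Lücken, J. P. Pade, K. Knauer and S. Yanchuk, EPL **103**, 10006 (2013).

[8] V. Flunkert and E. Schöll, New J. Phys. **14**, 033039 (2012).

[9] T. Dahms, J. Lehnert and E. Schöll, Phys. Rev. E **86**, 016202 (2012).

[10] A. E. D. Barioni, A. N. Montanari and A. E. Motter, arXiv:2608.10076.

[11] R. Lang and K. Kobayashi, IEEE J. Quantum Electron. **16**, 347 (1980).

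[12] I. Stewart, M. Golubitsky and M. Pivato, SIAM J. Appl. Dyn. Syst. **2**, 609 (2003).

[13] T. Heil *et al.*, Phys. Rev. Lett. **86**, 795 (2001).

[14] S. Heiligenthal *et al.*, Phys. Rev. Lett. **107**, 234102 (2011).

[15] S. Ibáñez and J. A. Rodríguez, J. Differential Equations **208**, 147 (2005); see also P. G. Barrientos, S. Ibáñez and J. A. Rodríguez, J. Dyn. Differ. Equ. **23**, 999 (2011), and J. A. Rodríguez, Regul. Chaotic Dyn. **28**, 468 (2023).

[16] F. Drubi, S. Ibáñez and J. A. Rodríguez, J. Differential Equations **239**, 371 (2007); E. Nijholt, T. Pereira, F. C. Queiroz and D. Turaev, arXiv:2308.10472.

[17] O. Diekmann, S. A. van Gils, S. M. Verduyn Lunel and H.-O. Walther, *Delay Equations* (Springer, 1995), Chap. IX.
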